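\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemdef}[thm]{Lemma-Definition}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{coralpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\s}{\mathfrak s}
\newcommand{\J}{\overline J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
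\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sExt}{\mathcal Ext}
\newcommand{\un}{\underline}
\DeclareMathOperator{\TF}{TF}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title[Fine compactified Jacobians of non-reduced curves]{On the classification of fine compactified Jacobians of non-reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define V-stability conditions on non-reduced curves and show that they give proper moduli spaces on every Cohen--Macaulay curve. In characteristic zero, let $X$ be a planar curve whose multiple components $C$ satisfy $C^2\geq \max\{1,2p_a(C)-2\}$. We prove that these spaces are exactly the fine compactified Jacobians of $X$ that are limits of Jacobians, and exactly those with no non-zero maps between distinct points. This extends Viviani's classification from nodal curves to a class containing all curves in $\PP^2$ and all spectral curves of the Hitchin system, with arbitrary multiplicities. We also show that the classification is false without a hypothesis on the multiple components, even for special fibers of regular models.
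\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is concerned with the following

\medskip
\textbf{Question:} Let a smooth curve degenerate to a curve $X$ that may have multiple components. Which proper moduli spaces of sheaves on $X$ are limits of its Jacobian?
\medskip

For nodal $X$, Viviani \cite{Viv}, building on Pagani--Tommasi \cite{PT}, proved that the fine limits are the ones defined by general V-stability conditions. Fava--Pagani--Viviani then extended the construction to all reduced curves \cite{FPV1}. They also extended the classification to non-fine compactified Jacobians of nodal curves \cite{FPV2} and to the universal stable curve \cite{FPV3}. All these works assume that $X$ is reduced. For non-reduced curves the standard construction is slope stability \cite{Sim}; see \cite{CK} for ribbons.

The nodal classification rests on the fact that a fine compactified Jacobian is a finite union of orbits of the generalized Jacobian. This fails when $X$ is non-reduced. For instance, vector bundles of higher rank on $X_{\rm red}$ occur as limits of line bundles.

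By a \emph{curve} we mean a connected projective Cohen--Macaulay scheme $X$ of pure dimension one over a field $k=\overline k$. We write $X=\sum m_iC_i$ also for its fundamental cycle. The \emph{cycle} $[F]$ of a coherent sheaf records its lengths at the generic points of the $C_i$. Let $\TF^\chi_X$ be the $\mathbb G_m$-rigidified stack of pure sheaves $F$ with $[F]=X$ and $\chi(F)=\chi$. A \emph{fine compactified Jacobian} is a non-empty, open and proper substack of $\TF_X^\chi$; we do not assume it to be connected.

\subsection*{The results}

A \emph{subcycle} is a cycle $Y$ with $0\leq Y\leq X$, and we set $Y^c:=X-Y$. We call $Y$ \emph{connected} if its support is non-empty and connected, and \emph{biconnected} if $Y$ and $Y^c$ are connected. Note that $Y$ and $Y^c$ may share components. A \textbf{general V-stability condition} of characteristic $\chi$ on $X$ is an integer valued function $\s$ on the biconnected subcycles such that
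\begin{enumerate}
\item[(V1)] $\s(Y)+\s(Y^c)=\chi+1$;
\item[(V2)] $\s(Y_1)+\s(Y_2)+\s(Y_3)\in\{\chi+1,\chi+2\}$ if $X=Y_1+Y_2+Y_3$ with all $Y_a$ biconnected.
\end{enumerate}
For nodal $X$, the substitution $\mathfrak n_Y=\s(Y)-\chi(\cO_Y)$ gives the definition of \cite{Viv}. We set
$$
\J_X(\s):=\{F\in \TF_X^\chi : \chi(Q)\geq \s([Q]) \text{ for every quotient $Q$ of $F$ with $[Q]$ biconnected}\}.
$$
A substack $U\subset \TF^\chi_X$ is \emph{orthogonal} if every non-zero homomorphism between two of its sheaves is an isomorphism.

A \emph{smoothing} of $X$ is a flat projective family $\X\to\Delta$ over a complete discrete valuation ring, with special fiber $X$ and with smooth, geometrically connected generic fiber $\X_\eta$. For $U\subset\TF_X^\chi$ open, we consider the open substack
$$U_\Delta:=U\amalg \Pic^\chi_{\X_\eta}\subset \TF^\chi_{\X/\Delta},$$
where $\Pic^\chi$ parametrizes line bundles of Euler characteristic $\chi$.

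\begin{theoremalpha}[see Theorem \ref{T:proper}]\label{ThmA}
Let $X$ be any curve, in any characteristic, and let $\s$ be a general V-stability condition on $X$. Then $\J_X(\s)$ is open, proper and orthogonal, and $\J_X(\s)_\Delta$ is proper over $\Delta$ for every smoothing of $X$.
\end{theoremalpha}

In particular, $\J_X(\s)$ is a fine compactified Jacobian if $X$ has a smoothing. We call it the \textbf{fine V-compactified Jacobian} of $\s$. For reduced curves, properness was proved in \cite[Theorem A]{FPV1}.

Our main result is a converse. A curve is \emph{planar} if all its points have embedding dimension at most $2$. A component $C=C_i$ of a planar curve that is \emph{multiple}, i.e.\ has $m_i\geq2$, has an invertible conormal sheaf. We set $C^2:=-\deg(I_C/I_C^2)$ and consider the condition
\begin{equation}\label{E:dag}\tag{$\dagger$}
C^2\geq \max\{1,\,2p_a(C)-2\}\quad\text{for every multiple component $C$ of $X$.}
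\end{equation}
It does not restrict the multiplicities or the reduced components. It holds for:
\begin{itemize}
\item all curves in $\PP^2$;
\item all spectral curves of $L$-twisted Higgs bundles on a smooth curve of genus $h\geq 2$, with $\deg L\geq 2h-2$;
\item all curves on K3 or abelian surfaces whose multiple components have $p_a\geq 2$.
\end{itemize}

\begin{theoremalpha}[see Theorems \ref{T:smooth} and \ref{T:main}]\label{ThmB}
Let $X$ be a planar curve satisfying \eqref{E:dag}, in characteristic zero. For a fine compactified Jacobian $U$ of $X$, the following are equivalent:
\begin{enumerate}
\item $U=\J_X(\s)$ for a general V-stability condition $\s$;
\item $U$ is \emph{universally smoothable}: over the semiuniversal deformation of $X$, it is the central fiber of a proper and flat open substack of $\TF^\chi$;
\item $U$ is \emph{smoothable}: $U_\Delta$ is proper over $\Delta$ for every smoothing of $X$;
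\item $U$ is \emph{weakly smoothable}: $U_\Delta$ is proper over $\Delta$ for some smoothing of $X$;
\item $U$ is orthogonal.
\end{enumerate}
In this case $\s$ is unique, and $U$ is a connected local complete intersection of dimension $p_a(X)$.
\end{theoremalpha}

For nodal curves, the equivalence of (1)--(4) is \cite[Theorem D]{Viv}, which we use as an input. The case of reduced planar curves is raised in the open questions of \cite{FPV1}; here it is an intermediate step towards non-reduced curves. The equivalence of (2), (3) and (4) holds under a weaker hypothesis, see Theorem \ref{T:smooth}.

\begin{coralpha}[see \S\ref{S:main}]\label{CorC}
Let $X$ be as in Theorem \ref{ThmB}.
\begin{enumerate}
\item Up to translation by line bundles, $X$ has finitely many smoothable fine compactified Jacobians.
\item If $X=mC$ is irreducible, then $\TF^\chi_X$ contains a smoothable fine compactified Jacobian if and only if $\gcd(m,\chi)=1$. The only one is the locus of slope stable sheaves.
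\end{enumerate}
\end{coralpha}

One would like to remove \eqref{E:dag} from Theorem \ref{ThmB}. This is impossible.

\begin{theoremalpha}[see Propositions \ref{P:ex1} and \ref{P:ex2}]\label{ThmD}
Assume that $k$ has characteristic zero.
\begin{enumerate}
\item There is a curve in $\PP^1\times \PP^1$, whose only multiple component is a double ruling, with a connected and universally smoothable fine compactified Jacobian that is not of the form $\J_X(\s)$.
\item There is a smoothing $\X\to \Delta$ of genus $10$, with $\X$ regular and $X_{\rm red}$ nodal, and a connected fine compactified Jacobian $U$ of $X$ such that $U_\Delta$ is proper but $U$ is not orthogonal.
\end{enumerate}
\end{theoremalpha}

By the first example, the bound $C^2\geq 1$ cannot be lowered to $C^2\geq 0$. The bound $C^2\geq 2p_a(C)-2$ cannot be lowered either, since the flatness in Theorem \ref{ThmB}(2) then fails (Remark \ref{R:ribbon}). By the second example, no notion of stability that satisfies Schur's lemma describes all the limits over an arbitrary regular model.

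\subsection*{Open questions}
We do not classify the limits when \eqref{E:dag} fails, and we leave the following questions open.
\begin{enumerate}
\item Is every smoothable fine compactified Jacobian of a curve on a K3 surface orthogonal?
\item Does Theorem \ref{ThmB} hold in positive characteristic? Is there a version for good moduli spaces, as in \cite{FPV2}? A related question for vector bundles is posed in \cite{WZ}.
\end{enumerate}

\subsection*{Outline of the paper}
Section 1 proves Theorem \ref{ThmA}. Section 2 proves Theorem \ref{ThmB}: we extend a weakly smoothable $U$ over a versal deformation, read off $\s$ on a fiber where each $m_iC_i$ splits into $m_i$ distinct curves, and deform destabilizing subsheaves to that fiber. Section 3 contains the counterexamples.

\section{General V-stability on arbitrary curves}

\subsection{Notation on curves and sheaves}

Let $\Gamma_X$ be the graph with $m_i$ vertices for each component $C_i$, two vertices being adjacent if their components meet or coincide. We write $C_w$ for the component of a vertex $w$, and $[W]:=\sum_{w\in W}C_w$ for a set of vertices $W$. The connected components of $W$ correspond to those of $[W]$. Hence the general V-stability conditions on $X$ are the general V-stability conditions on $\Gamma_X$ that are invariant under $\mathfrak S:=\prod_i\mathfrak S_{m_i}$.

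The cycle of a sheaf on $X$ is determined by the Euler characteristics of its twists by line bundles, so it is locally constant in flat families. A pure sheaf is the direct sum of its parts on the connected components of its cycle. The sheaves in a separated open substack of $\TF_X^\chi$ are simple, since their automorphism groups are connected and affine. Thus a fine compactified Jacobian is an algebraic space.

For a family $\X/B$ of planar curves, we give $\TF^\chi_{\X/B}$ the following scheme structure. We take flat families of pure sheaves of Euler characteristic $\chi$, having the same multiplicity as the fibers, and we impose the closed condition that the $0$-th Fitting ideal vanishes. For reduced fibers this is the usual stack of torsion-free rank-one sheaves. The scheme structure plays no role in questions of properness.

\subsection{The extended stability function}

Fix a general V-stability condition $\s$ on $X$. A similar extension to the following one is used for reduced curves in \cite{FPV1}.

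\begin{lemdef}\label{LD:ext}
For a connected subcycle $Y<X$, set
$$\s(Y):=\chi-\sum_Z(\s(Z)-1),$$
where $Z$ runs over the connected components of $Y^c$, which are biconnected. For any subcycle $Y<X$, let $\s(Y)$ be the sum of the values on its connected components; in particular $\s(0)=0$. This extends $\s$, and:
\begin{enumerate}
\item if $Y_1$, $Y_2$ and $Y_1+Y_2<X$ are connected, then $\s(Y_1+Y_2)\geq \s(Y_1)+\s(Y_2)-1$;
\item if $X=Y_1+\dots+Y_n$ with $n\geq 2$ and all $Y_a>0$, then $\sum_a \s(Y_a)>\chi$.
\end{enumerate}
\end{lemdef}

\begin{proof}
The new function extends the old one by (V1). We work on $\Gamma_X$ and put $t=\s-1$. By (V1) and (V2), if $Z$, $Z'$ and $Z\sqcup Z'$ are biconnected, then
\begin{equation}\label{E:t}
t(Z)+t(Z^c)=\chi-1,\qquad 0\leq t(Z\sqcup Z')-t(Z)-t(Z')\leq 1.
\end{equation}
Let $W_1$, $W_2$ and $W=W_1\sqcup W_2$ be connected proper sets of vertices. Let $Z_1,\dots,Z_r$ be the components of $W^c$ adjacent to both $W_1$ and $W_2$. Let $W_a'$ be the union of $W_a$ and of the components of $W^c$ adjacent only to $W_a$. The components of $W_a^c$ are these latter components and $(W_a')^c$. Therefore
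$$
\delta:=\s(W_1)+\s(W_2)-\s(W)=t(W_1')+t(W_2')+\sum_{j=1}^r t(Z_j)+2-\chi.
$$
The sets $W_1'\cup Z_1\cup\dots\cup Z_j$ are biconnected, and for $j=r$ we get $(W_2')^c$. So \eqref{E:t} gives
\begin{equation}\label{E:delta}
1-r\leq \delta\leq 1.
\end{equation}
The upper bound is (1).

For (2), lift the $Y_a$ to a partition of the vertices, whose parts we may assume connected. If $n=2$ we use (V1). If $n\geq 3$, contract each part to a vertex and choose a longest path in the resulting graph. Call its first two vertices $W_1,W_2$. All neighbours of $W_1$ lie on the path, and the path stays connected when $W_1,W_2$ are removed. Hence $r\leq 1$, and $\s(W_1\cup W_2)\leq \s(W_1)+\s(W_2)$ by \eqref{E:delta}. We conclude by induction on $n$.
\end{proof}

\subsection{V-stable sheaves}

The following class of sheaves replaces the maximal destabilizing subsheaves of slope stability.

\begin{defi}
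A coherent sheaf $A$ on $X$ is \emph{$\s$-positive} if $[A]<X$ and $\chi(Q)\geq \s([Q])$ for every quotient $Q$ of $A$. We denote by $\cP$ the class of sheaves having a finite filtration with $\s$-positive factors. We use this notation also for sheaves on a one-parameter family with special fiber $X$.
\end{defi}

The class $\cP$ contains the sheaves of finite length and is closed under quotients and extensions. By Lemma-Definition \ref{LD:ext}(2), for a sheaf $M$ on $X$ we have
\begin{equation}\label{E:key}
M\in\cP,\quad 0<[M]\leq X\quad\Longrightarrow\quad \chi(M)+\s([M]^c)>\chi.
\end{equation}

\begin{prop}\label{P:stable}
For a coherent sheaf $F$ on $X$ with $[F]=X$ and $\chi(F)=\chi$, the following are equivalent:
\begin{enumerate}
\item[(a)] $F\in\J_X(\s)$;
\item[(b)] $F$ is pure and $\chi(Q)\geq\s([Q])$ for every quotient $Q$ with $[Q]<X$;
\item[(c)] $F$ has no non-zero $\s$-positive subsheaf.
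\end{enumerate}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). We may assume that $Q$ is pure and $[Q]$ is connected. The kernel of $F\to Q$ is a direct sum $\bigoplus A_Z$ over the components $Z$ of $[Q]^c$. Condition (a) for $F/A_Z$ gives $\chi(A_Z)\leq \s(Z)-1$, and we sum over $Z$.

(b)$\Rightarrow$(c). This follows from \eqref{E:key}.

(c)$\Rightarrow$(a). The sheaf $F$ is pure, since sheaves of finite length are $\s$-positive. If (a) fails, then by (V1) there is $A\subset F$ with connected cycle $Y<X$ and $\chi(A)\geq\s(Y)$. Choose it with $Y$ minimal. We show that $A$ is $\s$-positive.

It is enough to consider a pure quotient $Q$ of $A$ with connected cycle. Its kernel is a direct sum $\bigoplus A_j$ with $[A_j]$ connected, and $\chi(A_j)\leq\s([A_j])-1$ by minimality. Each $[A_j]$ meets $[Q]$, so repeated use of Lemma-Definition \ref{LD:ext}(1) gives
\[\chi(Q)\geq \s(Y)-\sum_j(\s([A_j])-1)\geq \s([Q]).\qedhere\]
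\end{proof}

\subsection{Properness}

The last step of the next proof is a variant of Langton's algorithm \cite{Lan}; see \cite{Est} and \cite{FPV1} for reduced curves. No slope is available to measure progress, and we use \eqref{E:key} instead.

\begin{thm}\label{T:proper}
The substack $\J_X(\s)$ is open, proper and orthogonal. For every smoothing of $X$, the stack $\J_X(\s)_\Delta$ is proper over $\Delta$.
\end{thm}

\begin{proof}
\un{Boundedness and openness.} Let $F\in\J_X(\s)$ and let $\cO(1)$ be ample. If $H^1(F(n))\neq0$, then a non-zero quotient of $F$ embeds in $\omega_X(-n)$, so it has Euler characteristic at most $h^0(\omega_X)-n$ for $n\geq 0$. By Proposition \ref{P:stable}(b) this bounds $n$ independently of $F$. So $\J_X(\s)$ is bounded. In any bounded family, the unstable locus is the image of finitely many relative Quot schemes, hence it is closed.

\un{Orthogonality and separatedness.} Let $I$ be the image of a non-zero map $F\to F'$ between sheaves of $\J_X(\s)$. If $[I]<X$, then
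$$\chi=\chi(I)+\chi(F'/I)\geq\s([I])+\s([I]^c)>\chi.$$
So $[I]=X$. The map is then injective, hence bijective. Over a discrete valuation ring, an isomorphism between the generic fibers of two families can be rescaled to a map that is non-zero on the special fibers. Separatedness follows.

\un{Existence of limits.} Let $R$ be a complete discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field. After extending $k$, we must consider either the constant family $X_R$ with an $\s$-stable sheaf $F_\eta$ on its generic fiber, or a smoothing over $R$ with a line bundle $F_\eta$.

Choose a flat coherent extension $F_0$ of $F_\eta$. If $\pi^{-1}F_n/F_n$ has a non-zero $\s$-positive subsheaf, let $F_{n+1}\subset\pi^{-1}F_n$ be its preimage. By Proposition \ref{P:stable}, it suffices to show that this process stops.

Suppose it does not. Then $N:=\bigcup_n F_n/F_0$ is not coherent, so no power of $\pi$ kills it. Write $M[\pi^j]$ for the kernel of $\pi^j$ on $M$. The sheaves
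$$N_j:=(\pi^jN)[\pi]\subset \pi^{-1}F_0/F_0\cong F_0/\pi F_0$$
are non-zero and decrease with $j$. For $n\gg0$, the sheaf $M=\pi^j(F_n/F_0)\in\cP$ has $M[\pi]=N_j$. The kernel and the cokernel of $\pi$ on $M$ have the same cycle and the same Euler characteristic, and the cokernel lies in $\cP$. By \eqref{E:key},
\begin{equation}\label{E:Nj}
\chi(N_j)+\s([N_j]^c)>\chi\qquad\text{if }[N_j]\neq0.
\end{equation}
Thus $\chi(N_j)$ is bounded below, and $N_j$ is eventually equal to a sheaf $N_\infty\neq0$.

It follows that $N':=\pi^jN$ is $\pi$-divisible for $j\gg0$. The subsheaves $N'[\pi^i]\subset \pi^{-i}F_0/F_0\cong F_0/\pi^iF_0$ are then compatible, and their quotients are flat over $R/\pi^i$. By Grothendieck's existence theorem, they come from a subsheaf $G\subset F_0$ with flat quotient $Q$ and with special fiber $N_\infty$.

Since $F_\eta$ is pure, $[N_\infty]\neq0$. So \eqref{E:Nj} gives $\chi(Q_\eta)<\s([N_\infty]^c)$. If $[N_\infty]=X$, this says that $Q_\eta$ has negative length. Otherwise both $G_\eta$ and $Q_\eta$ have one-dimensional support. This is impossible for a smoothing, and it contradicts Proposition \ref{P:stable}(b) for the constant family.
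\end{proof}

\section{Fine compactified Jacobians of planar curves}

From now on $k$ has characteristic zero. In this section $X$ is a planar curve such that $C^2\geq 2p_a(C)-2$ for every multiple component $C$. The full condition \eqref{E:dag} is needed only in \S\ref{S:main}.

\subsection{An ambient formal surface}

\begin{lemma}\label{L:surface}
The curve $X$ is a Cartier divisor on a smooth formal surface $S$ with the same underlying space. The self-intersections of the components of multiplicity one can be made arbitrarily large.
\end{lemma}

\begin{proof}
By general projection, every finite subset of $X$ has a dense affine neighbourhood that is a principal divisor in an open subset of $\mathbb A^2$. Cover $X$ by two such sets $X_1,X_2$, the second one avoiding the singular points of $X_{\rm red}$. Let $S_1,S_2$ be the formal completions of the plane along them. We glue over each connected component $O$ of $X_1\cap X_2$.

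If $O$ is non-reduced, formal smoothness extends the identity of $O$ to a map $S_1|_O\to S_2|_O$. It is an isomorphism, because $O$ has the same tangent spaces as both surfaces. If $O$ is smooth, both surfaces are isomorphic to $O\times\Spf k[[y]]$.

Finally, let $x$ be a local coordinate at a smooth point of $X$. Regluing a neighbourhood of this point by $y\mapsto x^{\pm1}y$ changes the self-intersection of its component by $\pm 1$.
\end{proof}

We fix such an $S$, with very large self-intersections on the components of multiplicity one. Subcycles are now Cartier divisors on $S$. Put $K:=\omega_X\otimes\cO_X(-X)$. Then
\begin{equation}\label{E:K}
K\cdot C=2p_a(C)-2-C^2\leq0\quad\text{for every component $C$.}
\end{equation}
A pure sheaf $A$ on $X$ has, locally on $S$, a free resolution by a square matrix. The determinant defines its \emph{Fitting divisor}, which is $[A]$. Its dual is $A^D:=\sExt^1_S(A,\cO_S)=\sHom(A,\omega_X)\otimes K^{-1}$. For pure sheaves $A$ and $Q$ we have
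\begin{gather}
\chi(A^D)=-\chi(A)-K\cdot[A],\qquad \sum(-1)^i\dim\Ext^i_S(Q,A)=-[Q]\cdot[A],\label{E:RR}\\
\Ext^2_S(Q,A)^\vee=H^1(Q^D\otimes A)^\vee=\Hom(A,Q\otimes K).\label{E:dual}
\end{gather}
The first and last formulas follow from duality on $X$. The second follows by additivity from the case of structure sheaves of points and components.

\subsection{A dimension bound}

For the nilpotent cone, the next bound is due to Laumon \cite{Lau}. For curves on projective surfaces, see Yuan \cite{Yua}. Since $S$ is only formal, we give a proof. Like Laumon's, it is an isotropy argument, and it uses the two-form of \cite[Chapter 10]{HL}.

\begin{prop}\label{P:dim}
For every subcycle $Y$, the (non-rigidified) stack of pure $\cO_Y$-modules with cycle $Y$ has dimension at most $(Y^2+K\cdot Y)/2$.
\end{prop}

\begin{proof}
Let $\mathcal Z$ be a smooth connected locally closed substack. Take a smooth map $Z\to\mathcal Z$ from a variety, given by a family $\mathcal F$. At the generic point of $C_i$, the generic member of $\mathcal F$ is a direct sum of modules $\cO_{\lambda C_i}$. So, after shrinking $Z$, there is an exact sequence of flat families
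$$0\to\mathcal F\to G\otimes\cO_Z\to\mathcal T\to0,$$
where $G$ is a twist of a direct sum of sheaves $\cO_{\lambda C_i}$ and $\mathcal T$ is finite over $Z$. After an \'etale base change, $\mathcal T$ is an iterated extension of structure sheaves of graphs of maps $Z\to Y_{\rm red}$.

Let $0\to F\to G\to T\to0$ be the fiber at a closed point $z$, with class $e\in\Ext^1_S(T,F)$. A tangent vector at $z$ gives an element $q\in\Hom(F,T)$. Up to sign, the Kodaira--Spencer classes of $\mathcal F$ and $\mathcal T$ are $eq$ and $qe$. Put $\cE=\sHom(F,F)$ and $\cE^1=\sExt^1_S(F,F)$. Let $\Theta\subset\cE^1$ be the largest subsheaf of finite length, and let $\tau$ be its length. The classes $eq$ of tangent vectors map onto a subspace $V\subset H^0(\Theta)$. The local-to-global sequence gives
$$\dim\mathcal Z\leq h^1(\cE)+\dim V-h^0(\cE)=-\chi(\cE)+\dim V.$$
Since $[\cE]\geq Y$, the proposition follows from \eqref{E:K} and the next two claims.

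\un{Claim 1:} $-\chi(\cE)+\tau/2=(Y^2+K\cdot[\cE])/2$.

The complex $R\sHom_S(F,F)$ is self-dual, with cohomology sheaves $\cE$ and $\cE^1$. Dualizing its truncation triangle gives $\cE^1/\Theta\cong\cE^D$. Hence, by \eqref{E:RR},
$$-Y^2=\chi(\cE)-\chi(\cE^1)=2\chi(\cE)+K\cdot[\cE]-\tau.$$

\un{Claim 2:} $\dim V\leq\tau/2$.

Replacing $G$ by $G(D)$, for an effective Cartier divisor $D$ on $Y$, changes neither $V$ nor the stated property of $\mathcal T$. So we may assume that, at each point $p$ of the support of $\Theta$, the inclusion $F\to G$ is divisible by a non-zero-divisor $h\in\cO_{Y,p}$ that kills $\Theta_p$. We work over $\widehat\cO_{S,p}=k[[x,y]]$. Composition with $e$ gives maps
$$\Hom(F,T)\xrightarrow{\ \delta\ }\Ext^1(F,F)\xrightarrow{\ \epsilon\ }\Ext^2(T,F)=\Hom(F,T)^\vee.$$
The image of $\delta$ has finite length and is the kernel of the map to $\Ext^1(F,G)$, so it equals $\Theta_p$. The kernel of $\epsilon$ is the image of $\Ext^1(G,F)$. It lies in $h\Ext^1(F,F)$, which meets $\Theta_p$ trivially because $\cE^1/\Theta$ is pure. Therefore the alternating form $\operatorname{tr}(qe\circ q'e)$, which corresponds to $\epsilon\delta$, descends to a non-degenerate form on $\Theta_p$.

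The part of $\mathcal T$ at $p$ is a free $\widehat\cO_{Z,z}$-module. The coordinates $x,y$ act on it by triangular matrices, whose diagonal entries $(x_j,y_j)$ are points of $Y_{\rm red}$. Computing with the Koszul complex, our form pulls back on $T_zZ$ to
$$\pm\operatorname{tr}(dx\wedge dy)=\pm\sum_j dx_j\wedge dy_j.$$
This vanishes, since each $(x_j,y_j)$ factors through a curve. So the projection of $V$ to each $\Theta_p$ is isotropic, which proves the claim.
\end{proof}

\subsection{Deformations of curves and sheaves}

Choose vector fields $v_1,\dots,v_n$ on the overlap of a cover of $S$ by two affine sets, whose classes span $H^1(X,T_S|_X)$. Gluing by $\exp(\sum z_jv_j)$ gives a formal deformation of $S$ over $\Lambda=k[[z_1,\dots,z_n]]$.

For a subcycle $Y$, consider the functor on Artin local $k$-algebras $R$ whose elements are a map $\Lambda\to R$ together with a relative Cartier divisor on $S_R$ lifting $Y$. It is prorepresentable, and we write $H_Y$ for the spectrum of its ring. For a pure sheaf $A$ with $[A]=Y$, let $O_A$ be the hull of the analogous functor of flat deformations of $A$. The Fitting divisor gives a map $\Spec O_A\to H_Y$.

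Recall that $Y$ is \emph{numerically connected} if $Y_1\cdot(Y-Y_1)>0$ whenever $0<Y_1<Y$. Under \eqref{E:dag}, all components have positive self-intersection, so every connected subcycle is numerically connected.

\begin{prop}\label{P:flat}
Assume that the connected components of $Y$ are numerically connected.
\begin{enumerate}
\item $H_Y$ is regular of dimension $n+(Y^2-K\cdot Y)/2$.
\item For every pure sheaf $A$ with $[A]=Y$, the ring $O_A$ is a complete intersection, flat over $H_Y$.
\item If $Y=X$, the family of curves over $H_X$ is a versal deformation of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $N_Y=\cO_Y(Y)$, so that $\chi(N_Y)=(Y^2-K\cdot Y)/2$. It suffices to show that $H^1(T_S|_Y)\to H^1(N_Y)$ is surjective. Indeed, any obstruction to lifting the divisor can then be removed by changing the lift of $\Lambda\to R$, and the tangent space has dimension $n+\chi(N_Y)$.

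We may assume $Y$ connected. The dual map sends $a\in H^0(K|_Y)$ to $a\,df$, where $f$ is a local equation of $Y$. Let $a\neq0$, and let $Y_1<Y$ be the largest subcycle on which $a$ vanishes. Then $a$ induces a section of $K(-Y_1)$ that is non-zero on each component of $Y-Y_1$. Hence
$$Y_1\cdot(Y-Y_1)\leq K\cdot(Y-Y_1)\leq0,$$
and $Y_1=0$. So $a$ is a unit at the generic points. In characteristic zero $df\not\equiv0\pmod f$, and thus $a\,df\neq0$.

(2) Put $e_i=\dim\Ext_S^i(A,A)$. By obstruction theory, $O_A$ is the quotient of a power series ring in $n+e_1$ variables by $e_2$ equations. The closed fiber of $\Spec O_A\to H_Y$ is a closed subscheme of the semiuniversal deformation space of the $\cO_Y$-module $A$. By Proposition \ref{P:dim} and \eqref{E:RR}, its dimension is at most
$$(Y^2+K\cdot Y)/2+e_0=n+e_1-e_2-\dim H_Y.$$
So the $e_2$ equations, followed by a regular system of parameters of $H_Y$, form a regular sequence. This gives both assertions.

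(3) Since $H_X$ is formally smooth, it suffices that its tangent space surjects onto $\Ext^1(L_X,\cO_X)$, where $L_X$ is the cotangent complex. This follows from the choice of the $v_j$ and the exact sequence
\[H^0(N_X)\to\Ext^1(L_X,\cO_X)\to H^1(T_S|_X)\to H^1(N_X).\qedhere\]
\end{proof}

\subsection{Smoothability}

Assume that $X$ is numerically connected, and put $B:=H_X$. Since $H^2(\cO_X)=0$, the formal family over $B$ comes from a projective family $\mathfrak X\to B$. The semiuniversal deformation and all smoothings of $X$ are pulled back from it.

\begin{thm}\label{T:smooth}
Let $X$ be a numerically connected planar curve that has a smoothing, with $C^2\geq2p_a(C)-2$ for every multiple component. Let $U$ be a fine compactified Jacobian that is weakly smoothable or orthogonal. Then $U$ is the central fiber of an open substack $\cU\subset\TF^\chi_{\mathfrak X/B}$ that is proper and flat over $B$, with geometrically connected fibers.

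In particular, $U$ is smoothable and universally smoothable, and it is a connected local complete intersection of dimension $p_a(X)$.
\end{thm}

\begin{proof}
The simple sheaves in $\TF^\chi_{\mathfrak X/B}$ form a quasi-separated algebraic space, locally of finite type over $B$ \cite[Theorem 7.4]{AK}. Its diagonal is an immersion: near a point where two families of simple sheaves are isomorphic, the module representing their homomorphisms is cyclic. By Proposition \ref{P:flat}(2), this space is flat over $B$ along the central fiber, and that fiber is a local complete intersection.

Let $B^\circ\neq\emptyset$ be the locus of smooth curves, and let $P^\circ\to B^\circ$ be the relative $\Pic^\chi$. Choose a quasi-compact open subspace $\cV\supset P^\circ$, flat over $B$, with central fiber $\cV_0=U$. By flatness, $P^\circ$ is dense in $\cV$.

Choose an integral scheme $P$, proper over $B$, containing $P^\circ$ as a dense open subset. Let $G\subset P\times_B\cV$ be the closure of the diagonal copy of $P^\circ$. The map $G\to P$ is an isomorphism over $P^\circ$. By the flattening theorem \cite[I, \S5.7]{RG}, it becomes flat after we blow up $P$ away from $P^\circ$ and take the strict transform.

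The diagonal $G\to G\times_PG$ is then an immersion with schematically dense image, hence an open immersion. So $G\to P$ is \'etale. Its central fiber $G_0$ is closed in $P_0\times U$, so $G_0\to P_0$ is finite \'etale. The scheme $P_0$ is connected, since $P$ is connected and proper over a complete local ring. Let $\rho$ be the degree of $G_0\to P_0$. The projection $p:G\to\cV$ is proper and dominant, hence surjective, so $\rho\geq1$.

\un{Claim:} $\rho=1$.

Take any smoothing $\Delta\to B$. After a finite extension, choose a line bundle of Euler characteristic $\chi$ on its generic fiber. It gives a map $\Delta\to P$. By Hensel's lemma, this map has $\rho$ lifts to $G$ with distinct closed points. They give $\rho$ families of sheaves with the same generic fiber and with pairwise distinct special fibers in $U$. If $\rho\geq2$, then $U_\Delta$ is not separated. Moreover, by semicontinuity, there are non-zero maps between these special fibers. So $U$ is neither weakly smoothable nor orthogonal, and the claim follows.

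By proper base change for sheaves of sets \cite[XII, 5.5]{SGA4}, the inverse of $G_0\to P_0$ extends to a section of $G\to P$. Its image $G'\cong P$ is open and contains $G_0$. Put
$$\cU:=\cV\setminus p(G\setminus G').$$
This is open in $\cV$ and contains $U$ and $P^\circ$. The set $p^{-1}(\cU)$ is open in $G'$ and contains its central fiber, so it equals $G'$. Thus $P\to\cU$ is proper and surjective, and $\cU$ is proper over $B$. Its fibers are geometrically connected by Zariski's connectedness theorem. The remaining assertions follow by base change and flatness.
\end{proof}

\subsection{The Main Theorem}\label{S:main}

We now assume \eqref{E:dag}. The input from the nodal case is the following.

\begin{fact}[{\cite[Theorems B and D]{Viv}}]\label{F:nodal}
Every connected and weakly smoothable fine compactified Jacobian of a nodal curve is the fine V-compactified Jacobian of a unique general V-stability condition.
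\end{fact}

Let $B':=\Spec k[[u_w:w\in V(\Gamma_X)]]$, with $\mathfrak S$ permuting the variables.

\begin{lemma}\label{L:split}
There are deformations $\cC_w$ of $C_w$ over $B'$, inside the constant surface $S$ and permuted by $\mathfrak S$, with the following property. The geometric generic fiber $X'$ of $\sum_w\cC_w$ is a reduced planar curve whose components are the fibers of the $\cC_w$, and $\Gamma_{X'}=\Gamma_X$. If $X$ is reduced, we can take $X'$ nodal. In particular, $X$ has a smoothing.
\end{lemma}

\begin{proof}
By Proposition \ref{P:flat}(1), the deformation space of $C_i$ in the fixed surface $S$ has dimension at least $(C_i^2-K\cdot C_i)/2>0$. Choose a non-constant arc $C_i(u)$ in it, and put $\cC_w:=C_i(u_w)$ when $C_w=C_i$. These divisors and their sums are algebraizable.

The geometric generic fibers of the $\cC_w$ are integral, because the $C_w$ are. They are pairwise distinct, because the flat families $\cC_w$ are. So $X'$ is reduced. Intersection numbers are constant in families, and $C_w\cdot C_{w'}>0$ exactly when $C_w$ and $C_{w'}$ meet or coincide. Hence $\Gamma_{X'}=\Gamma_X$.

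Suppose that $X$ is reduced. Each $N_{C_i}$ has very large degree, so we can take $C_i(u)$ tangent to a section of $N_{C_i}$ that does not vanish at the singular points of $X$. At such a point, the $\cC_w$ passing through it have equations $f_w+u_wg_w$, with $g_w$ a unit. Their differentials in $k[[x,y,(u_w)]]$ are independent. So each $\cC_w$, and each intersection of several of them, is regular of the expected dimension. In characteristic zero it follows that the components of $X'$ are smooth and transversal, with no triple points.

Applying the construction twice and smoothing the resulting nodal curve, we see that $X$ is a specialization of smooth connected curves in the Hilbert scheme of a sufficiently ample embedding. So $X$ has a smoothing.
\end{proof}

\begin{thm}\label{T:main}
Every weakly smoothable fine compactified Jacobian $U$ of $X$ equals $\J_X(\s)$ for a unique general V-stability condition $\s$.
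\end{thm}

\begin{proof}
For nodal curves this is Fact \ref{F:nodal}, as $U$ is connected by Theorem \ref{T:smooth}. We show that the theorem for the curve $X'$ of Lemma \ref{L:split} implies it for $X$. Using this once settles reduced curves, over any algebraically closed field of characteristic zero. Using it again settles the general case.

\un{Step 1: construction of $\s$.} Let $\cU\to B$ be given by Theorem \ref{T:smooth}. The divisor $\sum\cC_w$ defines an $\mathfrak S$-invariant map $B'\to B$. Let $k'$ be the field of definition of $X'$, and let $U'$ be the fiber of $\cU$ over $\Spec k'\to B$. Since $B$ is regular, this point extends to a map $\Spec k'[[\pi]]\to B$ with generic point in $B^\circ$. So $U'$ is a weakly smoothable fine compactified Jacobian of $X'$. By assumption,
$$U'=\J_{X'}(\s)$$
for a unique general V-stability condition $\s$ on $\Gamma_{X'}=\Gamma_X$.

Each element of $\mathfrak S$ extends to an automorphism of $k'$. The induced semilinear automorphism of $X'$ permutes the components accordingly and preserves $U'$, because $B'\to B$ is invariant. By uniqueness, $\s$ is $\mathfrak S$-invariant. It is therefore a general V-stability condition on $X$. The extended functions on $X$ and $X'$ agree.

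\un{Step 2: $U\subseteq\J_X(\s)$.} Suppose that $F\in U$ is not in $\J_X(\s)$. Let $A\subset F$ be the largest subsheaf that lies in $\cP$, and put $Q=F/A$ and $Y=[A]$. Proposition \ref{P:stable} gives $Y\neq0$. By \eqref{E:key}, we have $Y\neq X$ and
\begin{equation}\label{E:bad}
\chi(Q)<\s(Y^c).
\end{equation}
The sheaf $Q$ has no non-zero subsheaf in $\cP$; in particular it is pure. By \eqref{E:K}, the class $\cP$ is stable under tensoring with $K^{-1}$. Hence $\Hom(A\otimes K^{-1},Q)=0$, and \eqref{E:dual} gives
\begin{equation}\label{E:ext2}
\Ext^2_S(Q,A)=0.
\end{equation}

Choose a set of vertices $W$ with $[W]=Y$. The divisors $\sum_{w\in W}\cC_w$ and $\sum_{w\notin W}\cC_w$ give maps $B'\to H_Y$ and $B'\to H_{Y^c}$. By Proposition \ref{P:flat}(2), the complete local ring
$$R:=O_A\,\widehat\otimes_{\cO(H_Y)}\,\cO(B')\,\widehat\otimes_{\cO(H_{Y^c})}\,O_Q$$
is faithfully flat over $B'$. Over $R$ we have formal deformations of $A$ and $Q$ with these two Fitting divisors. By \eqref{E:ext2}, the extension class of $F$ lifts to all orders. The resulting deformation of $F$ has Fitting divisor $\sum_w\cC_w$. By Grothendieck's existence theorem, we obtain an exact sequence of flat families
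$$0\to A_R\to F_R\to Q_R\to0$$
on $\mathfrak X\times_B\Spec R$.

Since $\cU$ is open and $F\in U$, all fibers of $F_R$ lie in $\cU$. Take a geometric point of $\Spec R$ over $\Spec k'$. There, $F_R$ gives a sheaf of $U'=\J_{X'}(\s)$. It has a quotient of Euler characteristic $\chi(Q)$ whose cycle is the subcurve indexed by $W^c$. Now \eqref{E:bad} contradicts Proposition \ref{P:stable}(b) on $X'$.

\un{Step 3: equality.} By Theorems \ref{T:proper} and \ref{T:smooth}, the space $\J_X(\s)$ is proper and connected. Since $U$ is open and proper, it equals $\J_X(\s)$.

\un{Step 4: uniqueness.} Suppose that also $U=\J_X(\s_1)$. By the properness of $\cU$ and of relative Quot schemes, a sheaf in $U'$ together with a quotient specializes to a sheaf in $U$ together with a quotient. The Euler characteristic of the quotient is preserved, and a subcurve indexed by $W$ specializes to the cycle $[W]$. Thus $U'\subseteq\J_{X'}(\s_1)$. Equality holds as in Step 3, so $\s_1=\s$.
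\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
The curve $X$ has a smoothing by Lemma \ref{L:split}, so (3) implies (4). Theorem \ref{T:main} gives (4)$\Rightarrow$(1), Theorem \ref{T:proper} gives (1)$\Rightarrow$(5), and Theorem \ref{T:smooth} gives (5)$\Rightarrow$(2). Finally, (2) implies (3) by base change. The last sentence is contained in Theorems \ref{T:smooth} and \ref{T:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
(1) By \cite[Theorem C]{Viv}, the graph $\Gamma_X$ has finitely many general V-stability conditions up to translation by divisors. A divisor is determined by its degree and its values on biconnected sets, as one sees on a spanning tree. So if two invariant conditions differ by a divisor, that divisor is invariant. It is then the multidegree of a line bundle on $X$.

(2) Given $\s$, put $e(a):=\s(aC)-a\chi/m$ for $0<a<m$, and regard $a$ as an element of $\Z/m\Z$. By (V1), $e(a)+e(-a)=1$. Let $a,b,c$ be non-zero with $a+b+c=0$. Then (V2), applied to this triple or to its negative, gives $e(a)+e(b)+e(c)\geq1$. That is, $e(a+b)\leq e(a)+e(b)$.

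If $a$ has order $r$, we get $1=e(a)+e((r-1)a)\leq r\,e(a)$. So $e(a)>0$, and likewise $e(-a)>0$. Hence $0<e(a)<1$, which means that $a\chi/m\notin\Z$ and $\s(aC)=\lceil a\chi/m\rceil$. Conversely, if $\gcd(m,\chi)=1$, this function satisfies (V1) and (V2) and defines slope stability.
\end{proof}

\begin{remark}\label{R:ribbon}
Let $C$ be a smooth curve of genus $h\geq2$. Let $L$ be a line bundle of degree $0<d<2h-2$ such that $L^2$ has a section with simple zeros. The ribbon $X=2C$ in the total space of $L$ has a smoothing, and $p_a(X)=2h-1+d$. For odd $\chi$, its fine V-compactified Jacobian contains the stable bundles of rank two on $C$. These form a family of dimension $4h-3>p_a(X)$. So (1) does not imply (2) in Theorem \ref{ThmB} for this curve.
\end{remark}

\section{Limits of Jacobians that are not of V-type}

\subsection{Patching polarizations}

Fix a smoothing $\X\to\Delta$ of $X$. A \emph{polarization} is an additive function $\phi$ from cycles to $\mathbb Q$ with $\phi(X)=\chi$. A pure sheaf $F$ with $\chi(F)=\phi([F])$ is \emph{$\phi$-semistable} if $\chi(Q)\geq\phi([Q])$ for all quotients $Q$. It is \emph{$\phi$-stable} if the inequality is strict when $0<[Q]<[F]$.

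After twisting by a line bundle, this is slope stability for a suitable ample line bundle. So, by \cite{Sim} and \cite[Theorem 0.2]{Lgr}, the $\phi$-semistable part of $\TF^\chi_{\X/\Delta}$ has a coarse moduli space $N$, projective over $\Delta$. Its closed points correspond to direct sums of stable sheaves, through Jordan--H\"older filtrations.

Call a polarization $\phi'$ \emph{general} if $\phi'(Y)\notin\Z$ for all $0<Y<X$. Then $\lceil\phi'\rceil$ is a general V-stability condition, whose stable sheaves are the $\phi'$-stable ones. If $\phi'$ is close to $\phi$, then $\phi$-stability implies $\phi'$-stability, which implies $\phi$-semistability. Moreover, a non-split extension $0\to A\to F\to Q\to0$ of $\phi$-stable sheaves, with $[F]=X$, is $\phi'$-stable if $\phi'([Q])<\phi([Q])$.

The next lemma uses the familiar device, going back to Hironaka's non-projective threefolds, of making different choices over disjoint loci.

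\begin{lemma}\label{L:patch}
Suppose that the strictly semistable locus of $N$ is a disjoint union of closed subsets $\Sigma_a$. For each $a$, choose a general $\phi_a$ close to $\phi$. Let $U$ consist of the $\phi$-stable sheaves and, for each $a$, of the $\phi_a$-stable sheaves over $\Sigma_a$. Then $U$ is open and $U_\Delta$ is proper over $\Delta$.
\end{lemma}

\begin{proof}
The open sets $N\setminus\bigcup_{b\neq a}\Sigma_b$ cover $N$. Over the $a$-th one, $U_\Delta$ coincides with $\J_X(\lceil\phi_a\rceil)_\Delta$. The latter is open, and proper over $N$, by Theorem \ref{T:proper}.
\end{proof}

\subsection{A double ruling}

\begin{prop}\label{P:ex1}
Let $X=2C+D_1+\dots+D_4\subset\PP^1\times\PP^1$, where $C$ is a ruling and the $D_a$ are general curves of bidegree $(1,1)$. Then $X$ has a connected and universally smoothable fine compactified Jacobian that is not of the form $\J_X(\s)$.
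\end{prop}

\begin{proof}
Take $\chi=1$ and
$$\phi(C)=\tfrac12,\qquad\phi(D_1)=\phi(D_4)=\tfrac15,\qquad\phi(D_2)=\phi(D_3)=-\tfrac15.$$
Write $D_{ab}=D_a+D_b$. The subcycles $0<Y<X$ with $\phi(Y)\in\Z$ are $2C$, $D_{12}$, $D_{34}$, $D_{13}$, $D_{24}$ and their complements.

No stable sheaf has cycle $2C$. Indeed, the equation of $C$ acts on it as a nilpotent endomorphism, so it would be a simple bundle of rank two on $\PP^1$. Hence a strictly semistable sheaf has exactly two stable factors, with cycles $D_{ab}$ and $D_{ab}^c$. This splits the strictly semistable locus into four disjoint closed sets $\Sigma_{ab}$.

The curves $D_{ab}$ and $D_{ab}^c$ have smoothings, so they carry semistable sheaves. By the above, these sheaves are stable. By \eqref{E:RR}, they have non-split extensions in both orders. So we can apply Lemma \ref{L:patch} in such a way that the sheaves of $U$ have quotients with cycle and Euler characteristic
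$$(D_{12},0),\qquad(D_{34},0),\qquad(D_{13}^c,1),\qquad(D_{24}^c,1).$$
The curve $X$ satisfies the hypotheses of Theorem \ref{T:smooth}, so $U$ is connected and universally smoothable.

If $U=\J_X(\s)$, then $\s(D_{12}),\s(D_{34})\leq0$, and $\s(D_{13}),\s(D_{24})\geq1$ by (V1). Condition (V2) for $X=D_{12}+D_{34}+2C$ gives $\s(2C)\geq2$. For $X=D_{13}+D_{24}+2C$ it gives $\s(2C)\leq1$, a contradiction.
\end{proof}

\subsection{A regular model}

Consider a nodal configuration of smooth rational curves with multiplicities
$$X=Y+D,\qquad Y=2c_1+2c_2+e_1+e_2+f_1+f_2.$$
Each $c_i$ meets $e_1$, $e_2$ and $f_i$ once and $D$ three times, and there are no other intersections. By Winters' theorem \cite{Win}, in characteristic zero a connected configuration $\sum m_iC_i$ of smooth transversal curves is a fiber of a regular surface if each $m_i$ divides $\sum_{j\neq i}m_jC_i\cdot C_j$. So $X$ has a smoothing $\X\to\Delta$ with $\X$ regular. Its genus is $10$, and $c_i^2=-3$.

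\begin{prop}\label{P:ex2}
This curve has a connected fine compactified Jacobian $U$ such that $U_\Delta$ is proper and $U$ is not orthogonal.
\end{prop}

\begin{proof}
Take $\chi=-5$ and
$$\phi(c_i)=-\tfrac78,\qquad\phi(e_j)=-\tfrac12,\qquad\phi(f_i)=-\tfrac14,\qquad\phi(D)=0.$$
For a sheaf $A$ and a component $C$, write $A_C$ for the restriction to $C$ modulo torsion.

\un{Step 1: two stable sheaves with cycle $Y$.} Make a base change of degree two and normalize $\X$. The new special fiber $\widetilde X$ is nodal, with a finite map $\nu:\widetilde X\to X$. Over $c_i$ lies a curve $\tilde c_i$ of genus two, ramified at the six nodes. The other components map isomorphically.

Let $L_0$ be a general line bundle on the subcurve $\widetilde Y$ over $Y$, with Euler characteristic $1$ on $e_1$ and $0$ on each other component. Put $A=\nu_*L_0$. There is an exact sequence
\begin{equation}\label{E:nodes}
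0\to A\to\bigoplus_CA_C\to\bigoplus_pQ_p\to0,
\end{equation}
where $p$ runs over the six nodes of $Y_{\rm red}$ and $Q_p\cong k$. We have $A_{c_i}\cong\cO(-1)^{2}$. A subbundle $\cO(-1)\subset A_{c_i}$ surjects onto $Q_p$ for at least two of the three nodes on $c_i$. Otherwise the bundle $L_0|_{\tilde c_i}\otimes\nu^*\cO(1)(-p-q)$, which is general of Euler characteristic zero, would have a section for two nodes $p,q$.

Give weights to the two branches of each node, adding up to $1$. The branch $c_i$ has weight $\frac14$ at $c_i\cap e_1$, and $\frac34$ at $c_i\cap e_2$ and $c_i\cap f_i$. For a subbundle $E\subseteq A_C$, let $w(E)$ be the total weight of the nodes $p$ on $C$ where $E$ surjects onto $Q_p$. Then
$$\chi(E)-w(E)\leq\operatorname{rk}(E)\,\phi(C).$$
Indeed, equality holds for $E=0$ and $E=A_C$, and the left side is at most $-1$ for a line subbundle of $A_{c_i}$.

A subsheaf $A''\subset A$ generates subbundles $E_C\subseteq A_C$. By \eqref{E:nodes},
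$$\chi(A'')\leq\sum_C(\chi(E_C)-w(E_C))\leq\phi([A'']).$$
Equality forces each $E_C$ to be $0$ or $A_C$, with the same alternative on both branches of each node. Then $[A'']$ is $0$ or $Y$. So $A$ is $\phi$-stable.

Exchanging $e_1$ and $e_2$ gives another $\phi$-stable sheaf $A'=\nu_*L_0'$. We have $\chi(A_{e_1})=1$ and $\chi(A'_{e_1})=0$. Now perturb $\phi$ on $Y$, keeping $\phi(Y)=-5$ and keeping $A,A'$ stable, so that $\phi(Z)\notin\Z$ for $0<Z<Y$. Let $M$ be the projective moduli space of $\phi$-stable sheaves with cycle $Y$.

\un{Step 2: the function $G\mapsto\chi(G_{e_1})$ is locally constant on $M$.} Let $G\in M$. The image $I$ of the natural map $G\to G\otimes\cO_\X(Y-c_i)$ is an $\cO_{c_i}$-module. Since $(Y-c_i)\cdot c_i=0$, it is both a quotient and a subsheaf of $G$. By stability, $I=0$. So $G$ is a sheaf on the nodal curve $Y_{\rm red}$. It has a presentation \eqref{E:nodes}, where each $Q_p$ is a common quotient of the two fibers at $p$, of dimension at most one.

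Suppose that $Q_p=0$ at $p=c_i\cap e_1$. The endomorphisms of the rank two bundle $G_{c_i}$ form a space of dimension at least four. Preserving the kernel of the map to $Q_{c_i\cap f_i}$ is at most one linear condition. Having zero composition with the map to $Q_{c_i\cap e_2}$ is at most two. A non-zero solution extends to an endomorphism of $G$, by a scalar on $f_i$ and by zero on the other components. This contradicts the simplicity of $G$.

Hence the largest subsheaf of $G$ supported on $e_1$ has Euler characteristic $\chi(G_{e_1})-2$. By the properness of Quot schemes, both conditions $\chi(G_{e_1})\leq a$ and $\chi(G_{e_1})\geq a$ are then closed on $M$.

\un{Step 3: patching.} The strictly semistable points of $N$ are the sheaves $G\oplus\cO_D(-1)$ with $G\in M$. By Step 2, they form two disjoint closed sets, one containing $A\oplus\cO_D(-1)$ and the other containing $A'\oplus\cO_D(-1)$. Apply Lemma \ref{L:patch}, decreasing $\phi(D)$ on the first set and increasing it on the second. We obtain $U$ with $U_\Delta$ proper, containing all non-split extensions
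$$0\to A\to F\to\cO_D(-1)\to0,\qquad0\to\cO_D(-1)\to F'\to A'\to0.$$
The composition $F\to\cO_D(-1)\to F'$ is non-zero and is not an isomorphism.

It remains to make $U$ connected. We can take $F=\nu_*L$, where $L$ is a line bundle on $\widetilde X$ restricting to $L_0(\widetilde Y\cap D)$ on $\widetilde Y$ and to $\cO(-1)$ on $D$. Similarly we take $F'=\nu_*L'$, with restrictions $L_0'$ and $\cO(5)$. These extensions are non-split, because $L$ and $L'$ are locally free at the six nodes on $D$.

Both line bundles extend to the normalized family. So $F$ and $F'$ lie in the closure of $\Pic^\chi_{\X_\eta}$ in $U_\Delta$. This closure is irreducible and proper over $\Delta$, so its special fiber is connected. The connected component of $U$ containing that fiber has the required properties.
\end{proof}

\end{document}
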